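\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\So}{S^{\oplus}}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[T.d.l.c. groups with a tame open subgroup]{Totally disconnected locally compact groups with a tame open subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

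\begin{abstract}
We describe the totally disconnected locally compact groups with a compact open subgroup that has Sylow subgroups of finite rank, is boundedly generated, or has subgroup growth $n^{o(\log n)}$. Such a group has a characteristic series in which one factor is a \emph{linked product} of simple $p$-adic Lie groups and the other factors are directed unions of open SIN subgroups. The growth bound is optimal. This weakens the hypothesis and sharpens the conclusion of Wesolek's theorem on groups locally of finite rank. We classify the elementary-free groups in his theorem and show that his quasi local direct product need not be a local direct product. The main tool is a Lie algebra attached to an arbitrary totally disconnected locally compact group.
\end{abstract}

\maketitle

\section{Introduction}

A hypothesis on one compact open subgroup can determine much of the structure of a totally disconnected locally compact (t.d.l.c.) group. A model result is due to P. Wesolek \cite[Theorems 1.4 and 1.7]{W2}. Recall that a profinite group has \textbf{finite rank} if, for some $r$, all its closed subgroups are topologically $r$-generated. Wesolek proves that a second countable t.d.l.c. group $G$ with a compact open subgroup of finite rank has closed characteristic subgroups $A_1\leqslant A_2$ such that $A_1$ and $G/A_2$ are elementary and $A_2/A_1$ is a \emph{quasi local direct product}. That is, a local direct product of semisimple $p$-adic groups, for varying $p$, injects into $A_2/A_1$ with dense image.

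Three points remain. It is left open in \cite[end of Section 5]{W2} whether $A_2/A_1$ is actually a local direct product. The elementary factors are not described further. Finally, the hypothesis excludes $SL_n$ over the finite ad\`eles, because $SL_n(\widehat{\Zb})$ has infinite rank. We address all three, for the following class of profinite groups.

\begin{defn}
A profinite group has \textbf{bounded type} if the composition factors of its finite continuous quotients have bounded order. A profinite group $U$ is \textbf{tame} if, for each open subgroup $W$ of $U$, every continuous quotient of $W$ of bounded type has finite rank.
\end{defn}

Groups of finite rank are tame, and Theorem~\ref{thm:criteria} gives many more examples. No countability is assumed unless stated.

\subsection{Statement of results}

The semisimple factor is described by the following construction.

\begin{defn}\label{def:linked}
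Let $(S_i)_{i\in I}$ be t.d.l.c. groups, and let $\So$ be the group of finitely supported elements of $\prod_I S_i$. A compact subgroup $V\leqslant\prod_I S_i$ is \textbf{linking} if $V\cap S_i$ is open in $S_i$ for each $i$ and $V\cap \So$ is dense in $V$. The \textbf{linked product} of $(S_i)_{i\in I}$ over $V$ is the group $\So V$, topologized so that $V$ is a compact open subgroup.
\end{defn}

The local direct product $\bigoplus_I(S_i,V_i)$ is the case $V=\prod_I V_i$. A $p$-adic Lie group is of \textbf{adjoint simple type} if it is isomorphic to $\mathbf{S}(\Qp)^+$ for an adjoint, $\Qp$-simple, isotropic algebraic group $\mathbf{S}$. A t.d.l.c. group is \textbf{SIN} if it has a basis at $1$ of compact open normal subgroups. It is \textbf{regionally SIN} if all its compactly generated open subgroups are SIN.

\begin{thm}\label{thm:main}
Let $G$ be a t.d.l.c. group with a tame compact open subgroup. Then $G$ has a series of closed characteristic subgroups
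\[
\{1\}\leqslant A_0\leqslant A_1\leqslant A_2\leqslant G
\]
with the following properties.
\begin{enumerate}[(1)]
\item $A_0$, $A_1/A_0$ and $G/A_2$ are regionally SIN.
\item $A_2/A_1$ is a linked product of a possibly empty family $(S_i)_{i\in I}$, where $S_i$ is a $p_i$-adic Lie group of adjoint simple type. Its centralizer in $G/A_1$ is trivial, and $G/A_2$ is finite if $I$ is finite.
\item If $G$ is second countable, then $A_1\leqslant A_2$ is the ascending elementary series of $G$.
\end{enumerate}
\end{thm}

By (3), the groups $A_1$ and $A_2$ are those of \cite{W2} whenever that paper applies. Thus the elementary radical always consists of just two regionally SIN layers. The group $\Qp\rtimes\Zb$ shows that one layer does not suffice. Arranging the factors differently gives a series of length three.

\begin{cor}\label{cor:three}
Let $G$ be a t.d.l.c. group with a tame compact open subgroup. There are closed characteristic subgroups $A_0\leqslant T\leqslant G$ such that $A_0$ and $G/T$ are regionally SIN and $T/A_0$ is a linked product of groups of adjoint simple type.
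\end{cor}

Let $s_n(U)$ be the number of open subgroups of $U$ of index at most $n$. A profinite group is \textbf{boundedly generated} if it is a product of finitely many procyclic subgroups.

\begin{thm}\label{thm:criteria}
Each of the following conditions implies that a profinite group $U$ is tame:
\begin{enumerate}[(a)]
\item every Sylow subgroup of $U$ has finite rank, with no uniform bound required;
\item $s_n(U)\leqslant n^{o(\log n)}$;
\item $U$ is boundedly generated.
\end{enumerate}
Condition (b) is optimal: for every $\varepsilon>0$, the conclusion of Theorem~\ref{thm:main} fails for some t.d.l.c. group with a compact open subgroup $U$ such that $s_n(U)\leqslant n^{\varepsilon\log n}$ for all large $n$.
\end{thm}

In particular, Theorem~\ref{thm:main} covers polynomial subgroup growth, and it covers every t.d.l.c. group with an open copy of $SL_n(\widehat{\Zb})$.

In Wesolek's setting we obtain a classification, and a negative answer to the question he left open.

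\begin{thm}\label{thm:class}
\leavevmode
\begin{enumerate}[(1)]
\item The elementary-free second countable t.d.l.c. groups with a compact open subgroup of finite rank are exactly the linked products of countably many groups of adjoint simple type over linking subgroups of finite rank.
\item Such a linked product determines its simple factors, and it determines the linking subgroup up to commensurability and isomorphisms of the factors.
\item One of these groups has a linking subgroup of rank at most $4$ and infinitely many simple factors, but is not a local direct product of infinitely many non-trivial groups.
\end{enumerate}
\end{thm}

The failure in (3) is always abelian: by Proposition~\ref{prop:abelian}, the local direct product contains the commutator subgroup.

Theorem~\ref{thm:main} is deduced from a result with a purely dynamical hypothesis. The \textbf{contraction group} of $g\in G$ is $\con(g):=\{x\in G\mid g^nxg^{-n}\to1\}$. The group $G$ is \textbf{anisotropic} if all its contraction groups are trivial.

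\begin{thm}\label{thm:dyn}
Let $G$ be a t.d.l.c. group whose contraction groups are all closed and torsion-free, and let $T$ be the closed subgroup they generate. Then $G$ has closed characteristic subgroups $A_0\leqslant A_1\leqslant A_2$, with $A_0=T\cap A_1$ and $A_2=\ol{A_1T}$, such that
\begin{enumerate}[(1)]
\item $A_0$, $A_1/A_0$, $G/T$ and $G/A_2$ are anisotropic; and
\item Theorem~\ref{thm:main}(2) holds, and $T/A_0$ is a linked product of the same family $(S_i)_{i\in I}$.
\end{enumerate}
The hypothesis holds if $G$ has a compact open subgroup that is tame, or one whose closed pro-$p$ subgroups are topologically finitely generated for every $p$.
\end{thm}

\begin{rmk}
In the last case of Theorem~\ref{thm:dyn}, we have not been able to show that the anisotropic factors are regionally SIN, or even elementary. One would need to know that a compactly generated anisotropic group is SIN whenever it has a compact open subgroup with the ascending chain condition on closed subgroups. Related open questions appear in \cite{R16}.
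\end{rmk}

Besides \cite{W2}, the closest earlier results are those of H. Gl\"ockner \cite{G17} on $p$-adic Lie groups and of P.-E. Caprace and T. Stulemeijer \cite{CS15} on groups with an open subgroup linear over a local field. In \cite{G17}, the simple factors are found from the action on the Lie algebra modulo its radical, and we adopt that idea. Our groups need not be Lie groups, so we build a Lie algebra from the locally normal subgroups of Caprace, C. Reid and G. Willis \cite{CRW17}. It is a union of finite-dimensional ideals, as in the theory of I. Stewart \cite{St75}. The starting point of Proposition~\ref{prop:key}, that $\langle\con(g),\con(g^{-1})\rangle$ has an open normalizer, is known from Reid's work \cite{R16}.

\section{Generalities on t.d.l.c. groups}

\subsection{Notations}
Subgroups of profinite groups are closed, and generation in profinite groups is topological. ``Characteristic'' refers to automorphisms of topological groups. A subgroup is \textbf{locally normal} if it is compact and has an open normalizer. We write $G^\dagger$ for the abstract subgroup generated by the contraction groups of $G$.

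\subsection{Contraction groups}

\begin{thm}[Baumgartner, Willis \cite{BW04}; Jaworski \cite{J09}]\label{thm:BW}
Let $H$ be a closed subgroup of a t.d.l.c. group $G$, and let $g\in G$ normalize $H$. Then $g^nxg^{-n}H\to H$ in $G/H$ if and only if $x\in\con(g)H$.
\end{thm}

In particular, contraction groups map onto contraction groups under quotient maps.

\begin{thm}[Willis \cite{Wi94}]\label{thm:tidy}
For each $g\in G$ there is a compact open subgroup $W$ with $W=W_+W_-$, where $W_{\pm}:=\bigcap_{n\geqslant0}g^{\pm n}Wg^{\mp n}$.
\end{thm}

\begin{thm}[Gl\"ockner, Willis {\cite[Theorem B]{GW10}}; Wang \cite{Wa84}]\label{thm:GW}
Suppose $\con(g)$ is closed. Then its torsion elements form a closed subgroup. If $\con(g)$ is torsion-free, it is the direct product of finitely many groups $\con(g)_p$, where $\con(g)_p$ is the group of $\Qp$-points of a unipotent algebraic group over $\Qp$.
\end{thm}

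In the torsion-free case, $\exp$ is a homeomorphism from the Lie algebra of $\con(g)_p$ onto $\con(g)_p$. Hence $\Ad(g)$ is contractive on this Lie algebra.

\subsection{Profinite groups}

\begin{fact}[\cite{DDMS}]\label{fact:prop}
A pro-$p$ group has finite rank if and only if it is boundedly generated, and if and only if it is a $p$-adic Lie group. Such a group is finitely presented as a pro-$p$ group and has a characteristic open uniform subgroup. Its automorphism group is virtually pro-$p$ of finite rank.
\end{fact}

\begin{thm}[Melnikov; see {\cite[Section 2]{W2}} for a proof]\label{thm:mel}
A pro-$\pi$ group, with $\pi$ a finite set of primes, is virtually pronilpotent if its Sylow subgroups are finitely generated.
\end{thm}

Call a profinite group \textbf{analytic} if it has finite rank and is pro-$\pi$ for a finite set $\pi$. By Theorem~\ref{thm:mel}, it is enough that the group be pro-$\pi$ with Sylow subgroups of finite rank. An analytic group is virtually a finite direct product of uniform pro-$p$ groups. The class is closed under subgroups, quotients and extensions. The next lemma uses Wielandt's argument on the Sylow subgroups of a product.

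\begin{lem}\label{lem:product}
If a profinite group $P$ equals $AB$ for analytic subgroups $A$ and $B$, then $P$ is analytic.
\end{lem}

\begin{proof}
Only finitely many primes divide the order of $P$. Take $p$-Sylow subgroups $A_p$, $B_p$ and $Q$ of $A$, $B$ and $P$, with $A_p\leqslant Q$. There are $a\in A$ and $b\in B$ with $B_p\leqslant (ab)^{-1}Q(ab)$. Then $a^{-1}A_pa$ and $bB_pb^{-1}$ lie in $a^{-1}Qa$, so we may assume that $A_p,B_p\leqslant Q$. The images in any finite quotient of $P$ satisfy
\[
|A_pB_p|=\frac{|A_p||B_p|}{|A_p\cap B_p|}\geqslant\Big(\frac{|A||B|}{|A\cap B|}\Big)_p=|Q|.
\]
Hence $Q=A_pB_p$. By Fact~\ref{fact:prop}, $Q$ is boundedly generated and so has finite rank.
\end{proof}

The following observation is standard.

\begin{lem}\label{lem:graph}
Let $O$ be a compactly generated t.d.l.c. group, $W$ a compact open subgroup, and $K$ the normal core of $W$ in $O$. Then $W/K$ has bounded type.
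\end{lem}

\begin{proof}
The group $O$ acts with kernel $K$ on a connected graph with vertex set $O/W$ and finite degree $d$. The pointwise stabilizers of the balls about the vertex $W$ form a normal series of $W$ with intersection $K$. Each factor embeds in a power of $\Sym(d)$.
\end{proof}

\subsection{Lie groups over the $p$-adics}

We write $L(K)$ for the Lie algebra of a $p$-adic Lie group $K$. We identify it with the set of germs at $0$ of continuous homomorphisms from open subgroups of $\Qp$ to $K$.

\begin{fact}[{\cite[I.1.5, I.2.3]{Mar91}, \cite{Pr82}}]\label{fact:tits}
Let $\mf{s}$ be a finite-dimensional simple Lie algebra over $\Qp$ with $\Aut(\mf{s})$ non-compact. Then $\Aut(\mf{s})$ has an open normal subgroup $S$ of finite index and of adjoint simple type. The group $S$ is abstractly simple and compactly generated, and it is not anisotropic. Every non-compact open subgroup of $\Aut(\mf{s})$ contains $S$.
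\end{fact}

Every group of adjoint simple type arises in this way. Note that a non-trivial element of $\Aut(\mf{s})$ centralizes no open subgroup, since otherwise it would commute with $\ad(\mf{s})$.

\begin{fact}[{\cite[Theorem 1.1]{Ra95}}]\label{fact:onepar}
A continuous homomorphism $\Qp\to GL_n(\Qp)$ has the form $t\mapsto e^{tY}$ with $Y$ nilpotent.
\end{fact}

\begin{fact}[Parreau \cite{Pa03}]\label{fact:parreau}
A subgroup of $GL_n(\Qp)$ generated by a bounded set is bounded if each of its cyclic subgroups is bounded.
\end{fact}

\subsection{Elementary groups}\label{sec:elem}

The elementary groups form the smallest class of second countable t.d.l.c. groups that contains the compact and the discrete ones and is closed under extensions and under countable increasing unions of open subgroups. Second countable regionally SIN groups are therefore elementary.

We use the following from \cite{W1}. Hausdorff quotients of elementary groups are elementary, and so are second countable t.d.l.c. groups that inject continuously into an elementary group. A non-discrete, compactly generated, topologically simple group is not elementary. A second countable t.d.l.c. group $G$ has a largest elementary closed normal subgroup $A_1$, and $G/A_1$ has a smallest closed normal subgroup $A_2/A_1$ with elementary quotient. The pair $A_1\leqslant A_2$ is the \textbf{ascending elementary series}. The group $G$ is \textbf{elementary-free} if $A_1=\{1\}$ and $A_2=G$.

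\section{Linked products}

In this section, each $S_i$ is a $p_i$-adic Lie group of adjoint simple type.

\subsection{Structure theorems}

We first check that the topology in Definition~\ref{def:linked} exists. Let $s\in\So$ have support $F$. Then
\[
\prod_{i\in F}(V\cap S_i)\times\Big(V\cap\prod_{i\notin F}S_i\Big)
\]
is an open subgroup of $V$, and conjugation by $s$ maps an open subgroup of it continuously into $V$. So $H:=\So V$ has a unique group topology in which $V$, with its given topology, is open.

Each $S_i$ is a closed normal subgroup of $H$ and carries its usual topology. The subgroup $\So$ is dense, so $H=\So V_0$ for every open subgroup $V_0$ of $V$.

\begin{lem}\label{lem:recog}
Let $H$ be a t.d.l.c. group with a compact open subgroup $W$, and let $\rho:H\to\prod_IS_i$ be a continuous homomorphism. Suppose that $\So\leqslant\rho(H)$, that $\rho^{-1}(\So)$ is dense in $H$, and that $\rho(W)\cap S_i$ is open in $S_i$ for all $i$. Then $\rho(W)$ is linking, and $H/\ker\rho$ is isomorphic to the linked product over $\rho(W)$.
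\end{lem}

\begin{proof}
By density, $H=\rho^{-1}(\So)W$, and $W\cap\rho^{-1}(\So)$ is dense in $W$. Thus $\rho(W)$ is linking and $\rho(H)=\So\rho(W)$. The induced isomorphism of abstract groups restricts to a continuous bijection between compact open subgroups, so it is a homeomorphism.
\end{proof}

\begin{prop}\label{prop:linked}
Let $H$ be the linked product of $(S_i)_{i\in I}$ over $V$.
\begin{enumerate}[(1)]
\item Every non-trivial normal subgroup of $H$ contains some $S_i$.
\item $H$ is second countable if and only if $I$ is countable. In that case, $H$ is elementary-free.
\item Let $H'$ be the linked product of $(S'_j)_{j\in I'}$ over $V'$. Then $H\simeq H'$ if and only if there are a bijection $\sigma:I\to I'$ and isomorphisms $f_i:S_i\to S'_{\sigma(i)}$ such that $\prod_I f_i$ carries $V$ to a group commensurate with $V'$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $h\in H$ has $i$-th coordinate $h_i\neq1$, then $[h,s]$ is a non-trivial element of the simple group $S_i$ for some $s\in S_i$.

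(2) If $I$ is countable, then $V$ is metrizable and $H$ is $\sigma$-compact. Conversely, $V$ contains $\prod_I(V\cap S_i)$, which is metrizable only if $I$ is countable. The groups $S_i$ are not elementary. So by (1), $H$ has no non-trivial elementary closed normal subgroup. Each $S_i$ has trivial image in every elementary quotient, and $\So$ is dense, so such a quotient is trivial.

(3) By (1), the $S_i$ are the minimal normal subgroups of $H$. An isomorphism $f:H\to H'$ therefore restricts to isomorphisms $f_i:S_i\to S'_{\sigma(i)}$. The coordinate $h_i$ of $h\in H$ is determined by the action of $h$ on $S_i$, so $f$ is the restriction of $\prod_If_i$. The group $f(V)$ is compact and open in $H'$, hence commensurate with $V'$.

Conversely, put $f:=\prod_If_i$. Then $V_0:=V\cap f^{-1}(V')$ is open in $V$ and $f(V_0)$ is open in $V'$. So $f$ maps $H=\So V_0$ isomorphically onto $H'$.
\end{proof}

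\begin{prop}\label{prop:abelian}
Let $H$ be a linked product over a group $V$ of finite rank. For each prime $p$, the set $I_p:=\{i\mid p_i=p\}$ is finite. Put $N_p:=\prod_{I_p}S_i$. There are compact open pro-$p$ subgroups $W_p\leqslant N_p$ such that
\[
[H,H]\leqslant\bigoplus_p(N_p,W_p)\leqslant H.
\]
\end{prop}

\begin{proof}
Let $r$ be the rank of $V$. For $i\in I_p$, the group $V\cap S_i$ has a section of order $p$, so $|I_p|\leqslant r$.

Let $F=\prod_pW_p$ be the largest pronilpotent normal subgroup of $V$, written as the product of its Sylow subgroups. For $i\in I_p$, the largest normal pro-$p$ subgroup of $V\cap S_i$ is open in $S_i$ and normal in $V$, so it lies in $W_p$. For $i\notin I_p$, it follows that $W_p$ centralizes an open subgroup of $S_i$, so $W_p$ has trivial $i$-th coordinate. Thus $W_p$ is a compact open subgroup of $N_p$. The group $\So F=\bigoplus_p(N_p,W_p)$ is normal in $H$.

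It remains to recall why $V/F$ is virtually abelian. By \cite[Theorem 8.4.1]{Wil98}, $V$ has an open normal prosoluble subgroup $V_1$. On each chief factor of a finite quotient, $V_1$ acts as an irreducible soluble linear group of degree at most $r$. By Mal'cev's theorem \cite[Chapter 3]{We73}, such a linear group has an abelian subgroup of index at most some number $m(r)$.

Let $V_0$ be the intersection of the open subgroups of $V_1$ of index at most $m(r)$. It is open and normal in $V$, since $V_1$ is finitely generated. The group $\ol{[V_0,V_0]}$ centralizes all these chief factors, so it is pronilpotent and lies in $F$. As $H=\So V_0$, the quotient $H/\So F$ is abelian.
\end{proof}

\subsection{An example}\label{sec:example}

Let $q_0,q_1,\dots$ be distinct odd primes. By Dirichlet's theorem, there are distinct primes $p_n\equiv1\pmod{q_nq_{n+1}}$. Put $S_n:=PSL_2(\mathbb{Q}_{p_n})$, and let $W_n$ be the kernel of $PSL_2(\Zb_{p_n})\to PSL_2(\mathbb{F}_{p_n})$. This is a pro-$p_n$ group of rank $3$. Choose diagonal elements $a_n,b_n\in PSL_2(\Zb_{p_n})$ of orders $q_n$ and $q_{n+1}$, and set
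\[
c_n:=b_na_{n+1}\in S_n\times S_{n+1}.
\]
The $c_n$ commute and have distinct prime orders. They therefore generate a procyclic subgroup $C=\prod_n\langle c_n\rangle$ of $\prod_nS_n$. The group $V:=(\prod_nW_n)C$ is linking and has rank at most $4$. Let $H$ be the linked product over $V$.

We have $b_n\notin V$. Indeed, suppose that $b_n\equiv\prod_mc_m^{k_m}$ modulo $\prod_mW_m$. Coordinate $n$ gives $k_n\equiv1\pmod{q_{n+1}}$, while coordinate $n+1$ gives $k_n\equiv0\pmod{q_{n+1}}$.

\begin{prop}\label{prop:example}
The group $H$ is not a local direct product of infinitely many non-trivial groups.
\end{prop}

\begin{proof}
Otherwise, by splitting the index set into two infinite parts, we obtain $H=H_1\times H_2$ as topological groups. By Proposition~\ref{prop:linked}(1), each of $H_1$ and $H_2$ contains infinitely many of the $S_n$.

Each $S_n$ is a non-abelian minimal normal subgroup, so it lies in $H_1$ or in $H_2$. Hence there are infinitely many $n$ with $S_n\leqslant H_1$ and $S_{n+1}\leqslant H_2$. For these $n$, the $H_1$-component of $c_n$ is $b_n$. Now $(V\cap H_1)\times(V\cap H_2)$ is open in $H$ and $c_n\to1$. So $b_n\in V$ for some $n$, a contradiction.
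\end{proof}

\section{The Lie algebra of a t.d.l.c. group}

Throughout this section, $G$ is a t.d.l.c. group and $U$ is a compact open subgroup.

\subsection{Preliminaries}

Let $\Kc_p$ be the set of locally normal pro-$p$ subgroups of $G$ of finite rank. The members of $\Kc_p$ that are normal subgroups of $U$ are closed under products. Moreover, every $K\in\Kc_p$ has an open subgroup contained in one of them. To see this, take an open $U_0\trianglelefteq U$ that normalizes $K$, and form the product of the finitely many $U$-conjugates of $K\cap U_0$. Hence the set of germs
\[
L_p(G):=\bigcup_{K\in\Kc_p}L(K)
\]
is a directed union of finite-dimensional Lie algebras, and so is a Lie algebra over $\Qp$. It does not depend on $U$.

Automorphisms of $G$ act on $L_p(G)$, and we write $\Ad$ for the action of $G$. If $K\in\Kc_p$ is normalized by $U$, then $U$ acts continuously on $L(K)$. Every $K\in\Kc_p$ is a normal subgroup of some compact open subgroup, so $L(K)$ is an ideal of $L_p(G)$.

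\begin{lem}\label{lem:finitary}
If $x\in K\in\Kc_p$, then $(\Ad(x)-1)L_p(G)\subseteq L(K)$, and $x$ acts trivially on $L_q(G)$ for $q\neq p$.
\end{lem}

\begin{proof}
We may assume that $K\trianglelefteq U$. For any prime $q$, each element of $L_q(G)$ lies in $L(M)$ for some $M\in\Kc_q$ normal in $U$. The element $x$ acts trivially on $M/(M\cap K)$, and $M\cap K$ is trivial if $q\neq p$.
\end{proof}

\subsection{Simple factors}

If $\mf{a}$ is an ideal of a finite-dimensional Lie algebra $\mf{b}$ in characteristic zero, then $\rad\mf{a}=\mf{a}\cap\rad\mf{b}$. Thus $\mf{r}_p:=\bigcup_{K\in\Kc_p}\rad L(K)$ is an ideal of $L_p(G)$, and $L_p(G)/\mf{r}_p$ is a directed union of finite-dimensional semisimple ideals. This quotient is therefore a direct sum of finite-dimensional simple ideals.

Let $(\mf{s}_j)_{j\in J}$ list these simple ideals, for all primes together. For $K\in\Kc_p$, let $J(K)\subseteq J$ be the finite set with $L(K)/\rad L(K)=\bigoplus_{J(K)}\mf{s}_j$. The group $G$ permutes the $\mf{s}_j$. The stabilizer $G_j$ of $\mf{s}_j$ is open, and the action $\rho_j:G_j\to\Aut(\mf{s}_j)$ is continuous. Both facts follow by choosing $K\trianglelefteq U$ with $j\in J(K)$.

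\begin{lem}\label{lem:open}
A group $K\in\Kc_p$ fixes $\mf{s}_j$ pointwise for $j\notin J(K)$, and the map $K\to\Aut(\bigoplus_{J(K)}\mf{s}_j)$ is open.
\end{lem}

\begin{proof}
The group $K$ preserves $\bigoplus_{J(K)}\mf{s}_j$, so it also preserves the sum of the other simple ideals. By Lemma~\ref{lem:finitary}, it acts trivially on the latter sum. The derivative of the map in the statement is onto, because derivations of a semisimple Lie algebra are inner.
\end{proof}

In particular, $\rho_j(G_j)$ is open in $\Aut(\mf{s}_j)$. Let $I$ be the set of $j\in J$ for which $\rho_j(G_j)$ is non-compact. For $i\in I$, Fact~\ref{fact:tits} gives an open normal subgroup $S_i$ of $\Aut(\mf{s}_i)$, of adjoint simple type, with $S_i\leqslant\rho_i(G_i)$.

Let $\rho$ be the action of $G$ on $\bigoplus_I\mf{s}_i$, and let $\prod_IS_i$ act on this sum coordinatewise. Define
\[
A_1:=\ker\rho,\qquad E:=\rho^{-1}(\So),\qquad A_2:=\ol{E}.
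\]
These subgroups are characteristic, and $A_1=\bigcap_I\ker\rho_i$ is closed. The next result needs no hypothesis on $G$.

\begin{prop}\label{prop:general}
The group $A_2/A_1$ is the linked product of $(S_i)_{i\in I}$ over $\rho(U\cap A_2)$. Its centralizer in $G/A_1$ is trivial. If $I$ is finite, then $G/A_2$ is finite.
\end{prop}

\begin{proof}
The subgroup $\rho^{-1}(\prod_IS_i)=\bigcap_I\rho_i^{-1}(S_i)$ is closed, so it contains $A_2$. The restriction of $\rho$ to it is continuous for the product topology.

Fix $i\in I$, and choose $K\trianglelefteq U$ with $i\in J(K)$. By Lemma~\ref{lem:open}, $\rho(K)\cap S_i$ is open in $S_i$. Hence so is $\rho(U\cap E)\cap S_i$. The non-trivial subgroup $\rho(G)\cap S_i$ of $S_i$ is normalized by $\rho_i(G_i)\geqslant S_i$, so it equals $S_i$. Thus $\So\leqslant\rho(G)$, and Lemma~\ref{lem:recog} applies to $A_2$.

If $\rho(g)$ centralizes $S_i$, then $g\in G_i$ and $\rho_i(g)=1$. This proves the second claim. For the third, note that when $I$ is finite, $\So$ has finite index in the automorphism group of $\bigoplus_I\mf{s}_i$.
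\end{proof}

\subsection{Contraction groups}\label{sec:con}

In this subsection, \emph{all contraction groups of $G$ are assumed to be closed and torsion-free}. Put $T:=\ol{G^\dagger}$. The key step is that contraction groups are visible in the Lie algebras $L_p(G)$.

\begin{prop}\label{prop:key}
For each $g\in G$ and each prime $p$, there is $D\in\Kc_p$ such that $D\leqslant T$, the ideal $L(D)$ is $\Ad(g)$-invariant, and $D$ contains an open subgroup of $\con(g)_p$.
\end{prop}

\begin{proof}
Write $N^{\pm}:=\con(g^{\pm1})$, and write $N^\pm_p$ for their $p$-adic factors. Take $W=W_+W_-$ as in Theorem~\ref{thm:tidy}. Put $W_0:=W_+\cap W_-$ and $M^{\pm}:=N^{\pm}\cap W$. The group $W_0$ is compact and normalized by $g$, so it normalizes $N^\pm$ and $M^\pm$.

The groups $g^nW_-g^{-n}$ decrease to $W_0$ as $n\to\infty$. Theorem~\ref{thm:BW} therefore gives $W_-\subseteq M^+W_0$. Likewise $W_+\subseteq M^-W_0$, so
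\begin{equation}\label{eq:cell}
W=(M^-W_0)(M^+W_0).
\end{equation}
Let $K\leqslant T$ be the closed subgroup generated by $M^+$ and $M^-$. By \eqref{eq:cell}, $K$ is normal in $W$, and hence so is $C:=C_W(K)$.

By Theorem~\ref{thm:GW}, each $M^\pm$ is a finite direct product of pro-$q$ groups of finite rank, for distinct primes $q$. By Fact~\ref{fact:prop}, the group $\Aut(M^+)\times\Aut(M^-)$ is analytic. The group $W_0/(W_0\cap C)$ embeds continuously in it, so the images of $M^\pm W_0$ in $W/C$ are analytic. Lemma~\ref{lem:product} and \eqref{eq:cell} now show that $W/C$ is analytic.

Let $W_1/C$ be an open normal pronilpotent subgroup of $W/C$. Since $K\cap C$ is central in $K$, the group $K\cap W_1$ is pronilpotent. It is also finitely generated, being open in $K$. So, for each prime $q$, its $q$-Sylow subgroup $K_q$ is finitely generated and normal in $W$.

The quotient $K_q/(K_q\cap C)$ has finite rank and is therefore finitely presented. Hence the central subgroup $K_q\cap C$ is finitely generated. It follows that $K_q$ has finite rank. Thus $K_q\in\Kc_q$, and $K_q$ contains open subgroups of $N_q^+$ and $N_q^-$.

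Let $\mf{d}$ be the subalgebra of $L(K_p)$ generated by $L(N_p^+)$ and $L(N_p^-)$. Its stabilizer in $G$ contains $g$ and $W_0$. By Lemma~\ref{lem:finitary}, the stabilizer contains $K_q$ for $q\neq p$. It also contains open subgroups of $N_p^\pm$, because $\Ad(\exp X)=e^{\ad X}$ on $L(K_p)$ for small $X$. So the stabilizer contains open subgroups of $N^\pm$. Conjugating by powers of $g$, we see that it contains $N^\pm$. By \eqref{eq:cell}, it contains $W$.

Finally, let $Y$ be a characteristic open uniform subgroup of $K_p$. Then $\mf{d}\cap\log Y$ is a $W$-invariant powerful Lie lattice. By \cite[Chapter 9]{DDMS}, $D:=\exp(\mf{d}\cap\log Y)$ is a closed subgroup with $L(D)=\mf{d}$. It is normalized by $W$ and has the required properties.
\end{proof}

\begin{cor}\label{cor:action}
Let $g$, $p$ and $D$ be as in Proposition~\ref{prop:key}, and let $X\in L(\con(g)_p)$.
\begin{enumerate}[(1)]
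\item The element $\exp X$ lies in a member of $\Kc_p$ that is contained in $T$ and has Lie algebra $L(D)$. In particular, it acts trivially on $L_q(G)$ for $q\neq p$.
\item If $K\in\Kc_p$ and $L(D)\subseteq L(K)$, then $\ad X$ is nilpotent on $L(K)$, and $\exp(tX)$ acts on $L(K)$ as $e^{t\ad X}$ for all $t\in\Qp$.
\end{enumerate}
\end{cor}

\begin{proof}
The element $\exp X$ lies in $g^{-n}Dg^n$ for large $n$. With Lemma~\ref{lem:finitary}, this gives (1). By (1) and the same lemma, every $\exp(tX)$ preserves $L(K)$. For small $t$ we have $\exp(tX)\in K$, so the resulting action of $\Qp$ is continuous with derivative $\ad X$. Now apply Fact~\ref{fact:onepar}.
\end{proof}

\begin{prop}\label{prop:T}
We have $\rho(G^\dagger)=\So$ and $A_2=\ol{A_1T}$. The group $T/(T\cap A_1)$ is a linked product of $(S_i)_{i\in I}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:open}, every member of $\Kc_p$ has an open subgroup contained in $E$. So $E$ contains an open subgroup of each $\con(g)_p$. Since $E$ is normal, it contains $\con(g)_p$, and hence $G^\dagger\leqslant E$.

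Each $S_i$ is a closed subgroup of $G/A_1$ by Proposition~\ref{prop:general}. It is simple and not anisotropic, so it is generated by its contraction groups. Theorem~\ref{thm:BW} gives $S_i\leqslant\rho(G^\dagger)$. Thus $\rho(G^\dagger)=\So$, so $E=A_1G^\dagger$ and $A_2=\ol{A_1T}$.

For $i\in I$, some element of some $\con(g)_p$ acts non-trivially on $\mf{s}_i$. By Corollary~\ref{cor:action}, this element lies in a group $D\in\Kc_p$ with $D\leqslant T$. Lemma~\ref{lem:open} shows that $i\in J(D)$ and that $\rho(D\cap U)\cap S_i$ is open in $S_i$. Lemma~\ref{lem:recog} therefore applies to $T$.
\end{proof}

\begin{prop}\label{prop:aniso}
Every $h\in T\cap A_1$ has $\con(h)=\{1\}$.
\end{prop}

\begin{proof}
Fix a prime $p$. As $T\subseteq G^\dagger U$, we may write $h=x_1\cdots x_mu$ with $u\in U$ and $x_k=\exp X_k\in\con(g_k)_{\ell_k}$, for some $g_k\in G$ and primes $\ell_k$. The $x_k$ with $\ell_k\neq p$ act trivially on $L_p(G)$.

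For $\ell_k=p$, let $D_k$ be given by Proposition~\ref{prop:key} for $g_k$. Choose $K\in\Kc_p$, normal in $U$, such that $\mf{a}:=L(K)$ contains $L(\con(h)_p)$ and all the $L(D_k)$. Put
\[
\mathcal{Y}:=\{\Ad(v)X_k\mid v\in U,\ \ell_k=p\}.
\]
Let $\mf{d}\subseteq\mf{a}$ be the subalgebra generated by $\mathcal{Y}$. Let $\Gamma\leqslant GL(\mf{a})$ be generated by the operators $e^{t\ad Y}$ with $t\in\Qp$ and $Y\in\mathcal{Y}$. By Corollary~\ref{cor:action}, these operators are unipotent and are induced by elements of $G$. The group $\Gamma$ is normalized by $\Ad(U)$, and
\begin{equation}\label{eq:powers}
\Ad(h^n)|_{\mf{a}}=\gamma_n\Ad(u^n)|_{\mf{a}}\quad\text{with }\gamma_n\in\Gamma,\text{ for all }n\in\Zb.
\end{equation}

Since $\mf{d}$ is $U$-invariant, it is an ideal of $\mf{a}$. So $\mf{d}/\rad\mf{d}=\bigoplus_F\mf{s}_j$ for a finite set $F\subseteq J$. For $j\in F$, some $Y\in\mathcal{Y}$ has a non-zero component in $\mf{s}_j$. Then $t\mapsto e^{t\ad Y}$ induces a non-trivial unipotent one-parameter subgroup of $\Aut(\mf{s}_j)$, which is unbounded. Hence $F\subseteq I$, and $h$ acts trivially on $\mf{d}/\rad\mf{d}$. By \eqref{eq:powers}, $\gamma_n$ acts there as $u^{-n}$. The actions of the $\gamma_n$ on $\mf{d}/\rad\mf{d}$ thus lie in a compact group.

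Let $\mf{a}'$ be the direct sum of the composition factors of $\mf{a}$ as a $\Gamma\Ad(U)$-module. By Clifford's theorem, $\mf{a}'$ is a semisimple $\Gamma$-module. The Zariski closure $\mathbf{H}$ of the image of $\Gamma$ in $GL(\mf{a}')$ is therefore reductive. It is generated by unipotent one-parameter subgroups, so it is connected and semisimple. Its Lie algebra is generated by the Lie algebras of these subgroups \cite[7.6]{Bo91}. It is thus the image of $\ad(\mf{d})$, and so is a $\Gamma$-equivariant quotient of $\mf{d}/\rad\mf{d}$.

Consequently, the $\gamma_n$ have relatively compact image under the adjoint representation of $\mathbf{H}(\Qp)$. This representation is proper, since $\mathbf{H}$ is semisimple. So the $\gamma_n$ are relatively compact in $GL(\mf{a}')$. By \eqref{eq:powers}, so are the operators $\Ad(h^n)$.

It follows that all eigenvalues of $\Ad(h)$ on $\mf{a}$ have absolute value $1$. But $\Ad(h)$ is contractive on $L(\con(h)_p)\subseteq\mf{a}$. Hence $\con(h)_p$ is trivial, and $p$ was arbitrary.
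\end{proof}

\section{Decomposition theorems}

\subsection{Groups with closed torsion-free contraction groups}

The closedness argument in the next lemma is due to Wang \cite{Wa84}.

\begin{lem}\label{lem:closed}
Let $G$ be a t.d.l.c. group with a compact open subgroup $U$. Suppose that $U$ is tame, or that every pro-$p$ subgroup of $U$ is finitely generated for every $p$. Then all contraction groups of $G$ are closed and torsion-free.
\end{lem}

\begin{proof}
Fix $g\in G$ and put $O:=\langle g,U\rangle$. Then $\con(g)\leqslant O$. For an open subgroup $W\leqslant U$, let $K_W$ be its normal core in $O$. The groups $K_W$ become arbitrarily small. So $\con(g)$ is the intersection of the preimages of the groups $\con(gK_W)\leqslant O/K_W$, and it suffices to treat each $O/K_W$.

By Lemma~\ref{lem:graph}, $W/K_W$ has bounded type. Under either hypothesis, its pro-$p$ subgroups are finitely generated. By Theorem~\ref{thm:mel}, it is virtually a finite direct product of such pro-$p$ groups, for distinct primes. An ascending chain of subgroups of a pro-$p$ group stabilizes if the closure of its union is finitely generated. Hence $W/K_W$ satisfies the ascending chain condition on closed subgroups.

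We may therefore assume that $U$ satisfies this chain condition. Now
\[
\con(g)\cap U=\bigcap_{W}\ \bigcup_{n}\ \{x\in U\mid g^kxg^{-k}\in W\text{ for all }k\geqslant n\},
\]
where $W$ ranges over the open subgroups of $U$. Each union is an ascending union of closed subgroups, so it is closed. Thus $\con(g)$ is locally closed, and hence closed.

Its torsion subgroup is closed by Theorem~\ref{thm:GW}. This subgroup meets $U$ in a finitely generated torsion profinite group, which is finite by Zelmanov's theorem \cite{Z92}. The torsion subgroup is thus discrete. Since $g$ normalizes and contracts it, it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
Take $A_1$ and $A_2$ as in Proposition~\ref{prop:general}, and put $A_0:=T\cap A_1$. Propositions~\ref{prop:general} and~\ref{prop:T} give (2), as well as $A_2=\ol{A_1T}$.

The group $A_0$ is anisotropic by Proposition~\ref{prop:aniso}. The groups $G/T$ and $G/A_2$ are anisotropic by Theorem~\ref{thm:BW}. The group $A_1/A_0$ injects continuously into $G/T$, so it is anisotropic too. The last assertion is Lemma~\ref{lem:closed}.
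\end{proof}

\subsection{Groups with a tame open subgroup}

The next lemma follows the argument of Gl\"ockner and Willis \cite{GW01}; see \cite{G06} for groups built from several primes.

\begin{lem}\label{lem:SIN}
A compactly generated anisotropic t.d.l.c. group $R$ with an analytic compact open subgroup is SIN.
\end{lem}

\begin{proof}
Let $Y=\prod_pY_p$ be an open subgroup of $R$ that is a finite product of uniform pro-$p$ groups. The group $R$ acts continuously on $L_p(R)=L(Y_p)$. For $r\in R$, we have
\begin{equation}\label{eq:exp}
r\exp(X)r^{-1}=\exp(\Ad(r)X)
\end{equation}
for all $X$ near $0$.

Suppose that $\Ad(r)$ has an eigenvalue of absolute value other than $1$. Then $\Ad(r)$ or $\Ad(r^{-1})$ contracts a non-zero vector. By \eqref{eq:exp}, the exponential of a small multiple of this vector is a non-trivial element of a contraction group, which is impossible. So each $\Ad(r)$ generates a bounded group. By Fact~\ref{fact:parreau}, $R$ preserves a lattice $\Lambda_p\subseteq L(Y_p)$.

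The group $R$ is generated by $Y$ and a finite set. For large $k$, the set $\exp(p^k\Lambda_p)$ is an open subgroup of $Y_p$, and \eqref{eq:exp} holds on $p^k\Lambda_p$ for all these generators. The groups $\prod_p\exp(p^k\Lambda_p)$ are then normal in $R$, and they form a basis at $1$.
\end{proof}

\begin{lem}\label{lem:regional}
Let $G$ be a t.d.l.c. group with a tame compact open subgroup $U$. Let $N\trianglelefteq H\leqslant G$ be closed subgroups. If $H/N$ is anisotropic, then it is regionally SIN.
\end{lem}

\begin{proof}
Let $Q$ be a compactly generated open subgroup of $H/N$, and let $Q_0$ be a compact open subgroup of $Q$. There is a compactly generated open subgroup $O\geqslant U$ of $G$ such that the image of $O\cap H$ contains $Q$. Choose an open subgroup $W\leqslant U$ such that $W\cap H$ maps into $Q_0$, and let $K$ be the normal core of $W$ in $O$. By Lemma~\ref{lem:graph} and tameness, $W/K$ is analytic.

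The image $K'$ of $K\cap H$ in $H/N$ is a compact normal subgroup of $Q$ contained in $Q_0$. The group $Q/K'$ has a compact open subgroup that is a quotient of $(W\cap H)/(K\cap H)$, and so is analytic. Moreover, $Q/K'$ is anisotropic by Theorem~\ref{thm:BW}. By Lemma~\ref{lem:SIN}, $Q_0/K'$ contains an open normal subgroup of $Q/K'$. Its preimage is an open normal subgroup of $Q$ contained in $Q_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:three}]
Theorem~\ref{thm:dyn} applies to $G$, and its anisotropic factors are regionally SIN by Lemma~\ref{lem:regional}. This proves the corollary and parts (1) and (2) of the theorem.

For (3), let $G$ be second countable. By (1), $A_1$ and $G/A_2$ are elementary. A non-trivial closed normal subgroup of $G/A_1$ does not centralize $A_2/A_1$, so it meets $A_2/A_1$ non-trivially. By Proposition~\ref{prop:linked}(1), it contains some $S_i$, and so is not elementary. Thus $A_1$ is the largest elementary closed normal subgroup of $G$. Each $S_i$ has trivial image in every elementary quotient of $G/A_1$, and hence so does $A_2/A_1=\ol{\So}$.
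\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $G$ be second countable and elementary-free, with a compact open subgroup of finite rank. Theorem~\ref{thm:main} gives $A_1=\{1\}$ and $A_2=G$, so $G$ is a linked product. Its linking subgroup is a compact open subgroup, and so has finite rank. The rest of (1) is Proposition~\ref{prop:linked}(2). Part (2) is Proposition~\ref{prop:linked}(3), and part (3) is Proposition~\ref{prop:example}.
\end{proof}

\begin{rmk}
If $G$ has an analytic compact open subgroup, then $I$ is finite by Proposition~\ref{prop:abelian}. In that case, $A_2/A_1$ is a finite direct product and $G/A_2$ is finite. This recovers \cite[Theorem 1.4]{W2}.
\end{rmk}

\section{Application: subgroup growth and bounded generation}

It remains to prove Theorem~\ref{thm:criteria}.

\subsection{Preliminaries}

\begin{thm}[Babai, Cameron, P\'alfy \cite{BCP82}]\label{thm:BCP}
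For each $d$ there is an integer $c$ with the following property. A primitive permutation group of degree $m$ whose composition factors have order at most $d$ has order at most $m^c$.
\end{thm}

\begin{thm}[Shalev \cite{Sh92}]\label{thm:shalev}
Let $P$ be a pro-$p$ group. If $s_n(P)\leqslant n^{\delta\log_pn}$ for some $\delta<1/8$ and all large $n$, then $P$ has finite rank.
\end{thm}

Conditions (a), (b) and (c) of Theorem~\ref{thm:criteria} pass to open subgroups and to continuous quotients. For these facts, and for the counting methods used below, see \cite{LS03}.

\subsection{Tameness}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}]
Let $P$ be a profinite group that satisfies (a), (b) or (c) and whose composition factors have order at most $d$. We must show that $P$ has finite rank. The group $P$ is pro-$\pi$, where $\pi$ is the set of primes at most $d$. So case (a) follows from Theorem~\ref{thm:mel}.

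In cases (b) and (c), we first bound the index $m$ of a maximal open subgroup. The corresponding primitive quotient $Q$ of $P$ has a minimal normal subgroup $F^r$, with $F$ simple. This subgroup is transitive, so $m\leqslant d^r$. It therefore suffices to bound $r$.

Suppose that (b) holds. By Theorem~\ref{thm:BCP}, $|Q|\leqslant n:=d^{cr}$. The group $Q$ contains an elementary abelian subgroup of rank $r$, which has at least $2^{\lfloor r^2/4\rfloor}$ subgroups. Hence
\[
\frac{\log s_n(P)}{(\log n)^2}\geqslant\frac{\lfloor r^2/4\rfloor\log2}{(cr\log d)^2}.
\]
As $r\to\infty$, the left side tends to $0$ and the right side does not. So $r$ is bounded.

Suppose that (c) holds, and that $P$ is a product of $k$ procyclic subgroups. If $F$ has prime order $q$, then $Q':=Q$ is affine and embeds in $GL_{r+1}(\mathbb{F}_q)$. Otherwise $Q':=Q/C_Q(F^r)$ embeds in $\Aut(F)\wr\Sym(r)$. In both cases $|Q'|\geqslant2^r$.

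We claim that an element of $Q'$ of prime power order $\ell^a$ satisfies $\ell^a\leqslant c'r$, where $c'$ depends only on $d$. This is clear in the wreath product, and also for the unipotent elements of $GL_{r+1}(\mathbb{F}_q)$. In the remaining case $\ell\neq q$, so $\ell^a$ divides $q^e-1$ for some $e\leqslant r+1$. The $\ell$-part of $q^e-1$ is at most $e$ times a constant depending on $q$ and $\ell$, which proves the claim. Every element of $Q'$ thus has order at most $(c'r)^{|\pi|}$. So $2^r\leqslant(c'r)^{k|\pi|}$, and again $r$ is bounded.

In both cases, $P$ has only finitely many open subgroups of each index. It therefore has finitely many maximal open subgroups, and its Frattini subgroup is open. The Frattini subgroup is pronilpotent, so it is a finite direct product of pro-$p$ groups, each satisfying (b) or (c). These groups have finite rank, by Theorem~\ref{thm:shalev} or Fact~\ref{fact:prop} respectively. Hence $P$ has finite rank.

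For optimality, let $p$ be an odd prime with $1/\log p<\varepsilon$, and put $G:=PSL_2(\mathbb{F}_p((t)))$. Let $U$ be the first congruence subgroup of $SL_2(\mathbb{F}_p[[t]])$, viewed as a compact open subgroup of $G$. By Barnea and Guralnick \cite{BG02}, $U$ has at most $p^{k(k+5)/2}$ subgroups of index $p^k$. So $s_n(U)\leqslant n^{\log_pn}\leqslant n^{\varepsilon\log n}$ for large $n$.

The group $G$ is simple, non-discrete and compactly generated, so it is not regionally SIN. A series as in Theorem~\ref{thm:main} would therefore make $G$ a linked product. Being simple, $G$ would then be an $\ell$-adic Lie group for some prime $\ell$. This is impossible, because $U$ contains an infinite closed elementary abelian subgroup.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCP82} L.~Babai, P.~J. Cameron and P.~P. P\'alfy, On the orders of primitive groups with restricted nonabelian composition factors. \emph{J. Algebra} 79 (1982), 161--168.

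\bibitem{BG02} Y.~Barnea and R.~Guralnick, Subgroup growth in some pro-$p$ groups. \emph{Proc. Amer. Math. Soc.} 130 (2002), 653--659.

\bibitem{BW04} U.~Baumgartner and G.~A. Willis, Contraction groups and scales of automorphisms of totally disconnected locally compact groups. \emph{Israel J. Math.} 142 (2004), 221--248.

\bibitem{Bo91} A.~Borel, \emph{Linear algebraic groups}, second edn (Springer, 1991).

\bibitem{CRW17} P.-E. Caprace, C.~D. Reid and G.~A. Willis, Locally normal subgroups of totally disconnected groups. Part I: General theory. \emph{Forum Math. Sigma} 5 (2017), e11.

\bibitem{CS15} P.-E. Caprace and T.~Stulemeijer, Totally disconnected locally compact groups with a linear open subgroup. \emph{Int. Math. Res. Not.} (2015), 13800--13829.

\bibitem{DDMS} J.~D. Dixon, M.~P.~F. du~Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, second edn (Cambridge University Press, 1999).

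\bibitem{G06} H.~Gl\"ockner, Locally compact groups built up from $p$-adic Lie groups, for $p$ in a given set of primes. \emph{J. Group Theory} 9 (2006), 427--454.

\bibitem{G17} H.~Gl\"ockner, Elementary $p$-adic Lie groups have finite construction rank. \emph{Proc. Amer. Math. Soc.} 145 (2017), 5007--5021.

\bibitem{GW01} H.~Gl\"ockner and G.~A. Willis, Uniscalar $p$-adic Lie groups. \emph{Forum Math.} 13 (2001), 413--421.

\bibitem{GW10} H.~Gl\"ockner and G.~A. Willis, Classification of the simple factors appearing in composition series of totally disconnected contraction groups. \emph{J. Reine Angew. Math.} 643 (2010), 141--169.

\bibitem{J09} W.~Jaworski, On contraction groups of automorphisms of totally disconnected locally compact groups. \emph{Israel J. Math.} 172 (2009), 1--8.

\bibitem{LS03} A.~Lubotzky and D.~Segal, \emph{Subgroup growth} (Birkh\"auser, 2003).

\bibitem{Mar91} G.~A. Margulis, \emph{Discrete subgroups of semisimple Lie groups} (Springer, 1991).

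\bibitem{Pa03} A.~Parreau, Sous-groupes elliptiques de groupes lin\'eaires sur un corps valu\'e. \emph{J. Lie Theory} 13 (2003), 271--278.

\bibitem{Pr82} G.~Prasad, Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits. \emph{Bull. Soc. Math. France} 110 (1982), 197--202.

\bibitem{Ra95} M.~Ratner, Raghunathan's conjectures for Cartesian products of real and $p$-adic Lie groups. \emph{Duke Math. J.} 77 (1995), 275--382.

\bibitem{R16} C.~D. Reid, Dynamics of flat actions on totally disconnected, locally compact groups. \emph{New York J. Math.} 22 (2016), 115--190.

\bibitem{Sh92} A.~Shalev, Growth functions, $p$-adic analytic groups, and groups of finite coclass. \emph{J. London Math. Soc. (2)} 46 (1992), 111--122.

\bibitem{St75} I.~Stewart, \emph{Lie algebras generated by finite-dimensional ideals} (Pitman, 1975).

\bibitem{Wa84} J.~S.~P. Wang, The Mautner phenomenon for $p$-adic Lie groups. \emph{Math. Z.} 185 (1984), 403--412.

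\bibitem{We73} B.~A.~F. Wehrfritz, \emph{Infinite linear groups} (Springer, 1973).

\bibitem{W1} P.~Wesolek, Elementary totally disconnected locally compact groups. \emph{Proc. Lond. Math. Soc. (3)} 110 (2015), 1387--1434.

\bibitem{W2} P.~Wesolek, Totally disconnected locally compact groups locally of finite rank. \emph{Math. Proc. Cambridge Philos. Soc.} 158 (2015), 505--530.

\bibitem{Wi94} G.~A. Willis, The structure of totally disconnected, locally compact groups. \emph{Math. Ann.} 300 (1994), 341--363.

\bibitem{Wil98} J.~S. Wilson, \emph{Profinite groups} (Oxford University Press, 1998).

\bibitem{Z92} E.~I. Zelmanov, On periodic compact groups. \emph{Israel J. Math.} 77 (1992), 83--95.

\end{thebibliography}

\end{document}
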